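# Forgetting in a multistate synapse: which memory curves can be attained

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard model of a complex synapse, a Markov chain with $M$ states driven by random plasticity events, and ask which forgetting curves a single synapse can sustain at all memory ages. We answer this up to universal constants for every nonincreasing curve on a horizon of at most $2^M$. Besides the known bounds on the initial value, area and square integral of the curve, a further constraint appears. It is expressed by a Schreier-type norm and comes from a hidden Markov process on the simplex. In particular, the optimal power law $(t\log T)^{-1/2}$ can be sustained up to age $T$ with a number of states of order $\sqrt{T/\log T}$, and this order is minimal. We also solve the problem under detailed balance, which turns out to exclude this optimal law.

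## 1 Introduction

A synapse with finitely many states must overwrite old memories as it stores new ones [1]. The speed of this process is described by the *memory curve* $S(t)$, the correlation between a plasticity event and the synaptic weight a time $t$ later. For a two-state synapse the decay is exponential, and richer models were introduced to slow it down.

The cascade model of Fusi, Drew and Abbott [6] gives roughly $1/t$, with an amplitude that decreases with the number of states. The model of Benna and Fusi [2] gives roughly $(t\log T)^{-1/2}$ up to age $T$. This is the best amplitude for that exponent, since $\int S^2\leqslant1$. Their model has about $\log T$ coupled variables, and discretizing it gives a number of states exponential in the number of variables.

Lahiri and Ganguli [11] proposed to describe what *all* synapses with $M$ states can do. They proved the area bound $\int_0^\infty S\leqslant M-1$ and derived an envelope by optimizing separately at each age. As Fusi points out [5, Section 3.7], such an envelope need not be the curve of any one model. This leaves open which curves can be attained at all ages simultaneously, and with how many states. Recent work on a related query model [14] bounds the duration of $t^{-1/2}$ recall. It also covers about $2^J$ ages with $4^J$ states, not counting the counters needed to run online. To our knowledge, matching necessary and sufficient conditions were not known even for the curve of [2].

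Here we give such conditions for general nonincreasing curves. They reflect a tradeoff: a synapse that accumulates evidence over a time $4^j$ needs about $2^j$ states, and each further timescale stored at the same moment multiplies this number by a constant. To prove that this cost is unavoidable, we reveal half of the plasticity events and study the conditional law of the state. To match it, we use nested counters.

Section 2 states the result. The hidden process is studied in Section 3, and the two halves of the theorem are proved in Sections 4 and 5. Section 6 treats examples, and a technical estimate is deferred to Appendix A.

## 2 Model and main result

### 2.1 Notation and definitions

A *synapse* consists of two stochastic matrices $P^+,P^-$ on a finite set and a weight function $w$ with values in $\{-1,1\}$. Events arrive at Poisson rate $1$. Each carries an independent fair sign $\xi$ and moves the state according to $P^\xi$. We assume that $P=(P^++P^-)/2$ is irreducible, with stationary law $\rho$, and set
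$$Q=P-I,\qquad \Delta=\tfrac12(P^+-P^-),\qquad \delta=\rho\Delta,\qquad S(t)=\delta e^{tQ}w .$$
This is the model of [11] with balanced plasticity, in which $N$ synapses have signal-to-noise ratio $\sqrt N S(t)$. Clearly $|S|\leqslant1$. The synapse is *reversible* if $P$ satisfies detailed balance.

The symbols $\lesssim$ and $\asymp$ hide universal constants. For a function $f$ on the states, $\|f\|$ is its norm in $L^2(\rho)$, and
$$g_x(f)=\sum_yP(x,y)|f(y)-f(x)|,\qquad \mathcal E(f)=\sum_{x,y}\rho_xP(x,y)(f(y)-f(x))^2 .$$
For a set $A$ of states, let $\delta^A=(\rho\mathbf 1_A)\Delta$. Since $\Delta\mathbf 1=0$ and $|\Delta|\leqslant P$ entrywise,
$$|\delta^Af|\leqslant\sum_{x\in A}\rho_xg_x(f),\qquad \sum_x\rho_xg_x(f)^2\leqslant\mathcal E(f).\tag{1}$$

### 2.2 The attainable curves

Fix $M\geqslant2$. A *target* is a nonzero nonincreasing function $h:[0,\infty)\to[0,\infty)$ that vanishes beyond $2^M$. Let $\Lambda_M(h)$ be the supremum of the numbers $\lambda$ for which some synapse with at most $M$ states satisfies
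$$S(t)\geqslant\lambda h(t)\quad\text{whenever }h(t)>0 .$$
Define $\Lambda_M^{\rm rev}(h)$ in the same way using reversible synapses.

We count timescales downward from $M^2$. Put $L=\lfloor\log_2M\rfloor$ and
$$a_n=2^j\,h(4^j-1),\qquad j=L+1-n,\qquad 1\leqslant n\leqslant L+1 .$$
The indices $n$ and $j$ are always related in this way. A finite set $J$ of positive integers is *admissible* if $|J|\leqslant\min J$; these are the sets of Schreier [13]. Define
$$\|a\|_*=\min\Big\{\sum_J\|x^J\|_2\ :\ a\leqslant\sum_Jx^J,\ \ x^J\geqslant0\text{ supported on an admissible set }J\Big\}.$$
Then $\|a\|_2\leqslant\|a\|_*\leqslant\|a\|_1$.

**Theorem 2.1.** *For every $M\geqslant2$ and every target $h$,*
$$\frac1{\Lambda_M(h)}\asymp\|a\|_*+\frac1M\int_0^\infty h,\qquad\qquad \frac1{\Lambda^{\rm rev}_M(h)}\asymp\|a\|_1+\frac1M\int_0^\infty h .$$

### 2.3 Sorting timescales into levels

Both halves of the proof use the following lemma.

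**Lemma 2.2.** *For $k\geqslant0$, let $\alpha^k$ be a nonnegative vector supported on $\{n\geqslant2^k\}$. Suppose that $\alpha^k_n\lesssim\tau^k_n\sqrt{p_kv_n}$ for nonnegative numbers satisfying*
$$\sum_k\|\alpha^k\|_2+\sum_kp_k+\sum_nv_n\lesssim1,\qquad \sum_n(\tau^k_n)^{16}\lesssim2^k .$$
*Then $\sum_k\alpha^k=\sum_lz^l$, where $\sum_l\|z^l\|_2\lesssim1$ and $z^l\geqslant0$ is supported on a set $J_l\subset\{n\geqslant2^l\}$ with $|J_l|\lesssim2^l$. In particular, $\|\sum_k\alpha^k\|_*\lesssim1$.*

*Proof.* Let $m(n)=\lfloor\log_2n\rfloor$. Let $e(n)$ be the least $l\leqslant m(n)$ such that $(\tau^k_n)^{16}\geqslant2^{-(l-k)/2}$ for some $k\leqslant l$, and put $e(n)=m(n)$ if there is none. Set $J_l=\{n:e(n)\leqslant l\leqslant m(n)\}$. By Markov's inequality,
$$|J_l|\lesssim2^l+\sum_{k\leqslant l}2^k2^{(l-k)/2}\lesssim2^l .$$
The vectors
$$z^l_n=\mathbf 1_{n\in J_l}\,\alpha^l_n+\mathbf 1_{e(n)=l}\sum_{k<l}\alpha^k_n$$
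have the required sum and supports. If $k<e(n)=l$, then $\tau^k_n\lesssim2^{-(l-k)/32}$. Writing $\bar v_l=\sum_{e(n)=l}v_n$, we get
$$\sum_l\|z^l\|_2\lesssim\sum_l\|\alpha^l\|_2+\sum_{k<l}2^{-(l-k)/32}(p_k+\bar v_l)\lesssim1 .$$
Finally, each $J_l$ is a union of boundedly many admissible sets. ∎

## 3 Underlying hidden layer

Conditioning on part of the randomness to expose a Markov process on a simplex is a familiar device; see [3] for filtering and [7] for multistate promoters. We use it to measure how much a state knows about past events.

### 3.1 Revealing half of the events

Let $(X_i,\xi_i)_{i\in\mathbb Z}$ be the stationary chain indexed by events, so that $X_i$ is drawn from $P^{\xi_i}(X_{i-1},\cdot)$. Fix a nonempty set $A$ of states, and put $p=\rho(A)$ and $\nu=\rho\mathbf 1_A/p$. A time $i$ with $X_i\in A$ is a *visit*, and $\xi_{i+1}$ is its *mark*. With $\sigma=\min\{i\geqslant1:X_i\in A\}$, define
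$$R^\pm(x,y)=\mathbb P_x(X_\sigma=y\mid\xi_1=\pm1),\qquad R^0=\tfrac12(R^++R^-).$$
In Sections 3.1 and 3.2 we condition on $X_0\in A$. The states at successive visits then form a stationary chain with law $\nu$, driven through $R^\pm$ by independent fair marks. Kac's formula gives $\mathbb E_\nu\sigma=1/p$.

Reveal each mark independently with probability $1/2$. Let $\eta_i$ be the mark of the $i$-th visit before time $0$ if it is revealed, and $0$ otherwise. Let $\mu$ be the conditional law of $X_0$ given $\eta=(\eta_i)_{i\geqslant1}$. At the next visit, $\mu$ is replaced by $\mu R^{\eta_0}$, where $\eta_0$ is an independent copy of $\eta_1$. By stationarity, $\mu R^{\eta_0}$ and $\mu$ have the same distribution. Set
$$\kappa_x=\frac{\mathbb E[\mu(x)^2]}{\nu_x^2},\qquad K(A)=\log\frac ep+\sum_{x\in A}\nu_x\log\kappa_x .$$

The first lemma bounds $\kappa$ from above. Its proof uses a mean pairwise distance as a potential, as in the weight lemma of [4].

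**Lemma 3.1.** *For every function $f$,*
$$\sum_{x\in A}\nu_x^2\kappa_x\,g_x(f)\leqslant\frac6p\,\|Qf\|_\infty .$$

*Proof.* Let $d_x=\|Qf\|_\infty\mathbb E_x\sigma$. Optional stopping, applied from time $0$ and from time $1$, gives
$$|R^0f(x)-f(x)|\leqslant d_x,\qquad \mathbb E_x|f(X_\sigma)-R^0f(x)|\geqslant g_x(f)-2d_x .$$
Given $\eta_0$, draw $x'$ and $y'$ independently from $R^{\eta_0}(x,\cdot)$ and $R^{\eta_0}(y,\cdot)$. By Jensen's inequality,
$$\mathbb E|f(x')-f(y')|\geqslant|f(x)-f(y)|-d_x-d_y .$$
When $x=y$, the event $\eta_0=0$ gives instead the lower bound $\frac12(g_x(f)-2d_x)$.

Now let $G(\mu)=\sum_{x,y}\mu(x)\mu(y)|f(x)-f(y)|$. Since $\mathbb E\mu=\nu$,
$$0=\mathbb E[G(\mu R^{\eta_0})-G(\mu)]\geqslant\frac12\sum_x\mathbb E[\mu(x)^2]\,g_x(f)-3\sum_x\nu_xd_x .$$
Kac's formula concludes the proof. ∎

### 3.2 The cost of knowing the past

Let $Z_s$ be the sum of the marks of the last $s$ visits before time $0$, and let $\mathbb E_x$ denote conditioning on $X_0=x$. For $q\geqslant0$, put
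$$I_x(q)=\max_{0\leqslant s<2^{q+1}}\Big(2^{-q}(\mathbb E_xZ_s)^2+\mathbf 1\{\mathbb E_xZ_s^2>192\cdot2^q\}\Big).$$
The next lemma is a multiscale form of Chang's inequality (compare [8]).

**Lemma 3.2.** *For every $x\in A$, we have $\sum_qI_x(q)\lesssim\log\kappa_x$.*

*Proof.* Conditioning on $X_0=x$ changes the law of $\eta$ by the density $\mu(x)/\nu_x$. By the Jensen and Cauchy–Schwarz inequalities, every bounded function $F$ of $\eta$ satisfies
$$\mathbb E_xF\leqslant2\log\mathbb E_xe^{F/2}\leqslant\log\kappa_x+\log\mathbb Ee^F.\tag{2}$$
Choose any $s_q<2^{q+1}$ for finitely many $q$, and let $Y_q=2^{-q/2}(\eta_1+\dots+\eta_{s_q})$. The coefficient vectors of $Y_q$ and $Y_{q'}$ have inner product at most $2\cdot2^{-|q-q'|/2}$, so their Gram matrix has norm at most $12$. Since $\mathbb Ee^{\beta\eta_1}\leqslant e^{\beta^2/4}$,
$$\mathbb E\exp\Big(\sum\beta_qY_q\Big)\leqslant\exp\Big(3\sum\beta_q^2\Big).\tag{3}$$

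Let $m_q=2^{-q/2}\mathbb E_xZ_{s_q}=2\,\mathbb E_xY_q$. Taking $F=\sum m_qY_q/12$ in (2) gives $\sum m_q^2\leqslant48\log\kappa_x$.

Next, let $H$ be the set of $q$ with $\mathbb E_xZ_{s_q}^2>192\cdot2^q$. For these $q$, Jensen's inequality gives $\mathbb E_xY_q^2\geqslant48$. Averaging (3) over independent centered Gaussian $\beta_q$ of variance $1/12$ gives $\mathbb E\exp(\sum_HY_q^2/24)\leqslant2^{|H|/2}$. So (2) yields $2|H|\leqslant\log\kappa_x+|H|$.

Applying these two bounds with the respective maximizing choices of $s_q$ proves the lemma. ∎

### 3.3 Back to the original clock

Lemma 3.2 measures age in visits to $A$, whereas the memory curve counts all events. For an integer $r\geqslant0$, let
$$\Phi_r=\sup_{\|f\|\leqslant1}\ \sum_{i=0}^{r-1}\delta^AP^if .$$

**Proposition 3.3.** *The numbers $\phi_i=\Phi_{4^i}/\sqrt{p\,4^i}$ satisfy $\sum_{i\geqslant0}\phi_i^{16}\lesssim K(A)$.*

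The reason is that the two clocks are locally proportional, except on about $\log(e/p)$ scales. The proof is given in Appendix A.

## 4 Constraints on an arbitrary synapse

In this section, a synapse with at most $M$ states satisfies $S\geqslant h$ wherever $h>0$. We show that the right-hand sides in Theorem 2.1 are $\lesssim1$. By homogeneity, this proves one half of the theorem. Let $T=\sup\{t:h(t)>0\}$.

### 4.1 Area and detailed balance

We first derive a finite-horizon form of the area bound of [11], using the perturbation argument of [12]. Let $\rho'$ be the derivative at $\varepsilon=0$ of the stationary law of $P+\varepsilon\Delta$, so that $\rho'Q=-\delta$. In the Markov chain tree theorem, each tree weight is a product of at most $M-1$ factors with logarithmic derivatives in $[-1,1]$. Hence $\rho'_x=\rho_x(\theta_x-\sum_y\rho_y\theta_y)$ with $|\theta_x|\leqslant M-1$. It follows that $\|\rho'\|_1\leqslant M-1$ and
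$$\int h\leqslant\int_0^TS=\rho'(w-e^{TQ}w)\leqslant2(M-1).$$

In the reversible case we use an $H^{-1}$ estimate of the kind found in [10]. For $f=\int_0^Tt^{-1/2}e^{tQ}w\,dt$, the spectral theorem gives $\mathcal E(f)\leqslant2\,\Gamma(1/2)^2$. By monotonicity of $h$ and (1),
$$\|a\|_1\lesssim h(0)+\int_0^Tt^{-1/2}h(t)\,dt\leqslant1+\delta f\lesssim1 .$$
It remains to prove that $\|a\|_*\lesssim1$ without reversibility.

### 4.2 Smoothed weights

For $j\geqslant1$, let
$$r_j=4^{j-1},\qquad V_j=\frac1{r_j}\int_0^{r_j}e^{tQ}\,dt,\qquad u_j=V_j^2w .$$
The number $\delta u_j$ is an average of $S$ over $[0,2r_j]\subset[0,4^j-1]$. Therefore
$$a_n\leqslant2^j|\delta u_j|\qquad(n\leqslant L).\tag{4}$$

**Lemma 4.1.** *We have $\|Qu_j\|_\infty\lesssim4^{-j}$ and $\sum_j4^j\mathcal E(u_j)\lesssim1$. Moreover, there are $v_j\geqslant0$ with $\sum_jv_j\lesssim1$ such that, for every nonempty set $A$,*
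$$2^j|\delta^Au_j|\lesssim\tau^A_j\sqrt{\rho(A)\,v_j}\qquad\text{with}\qquad\sum_j(\tau^A_j)^{16}\lesssim K(A).$$

*Proof.* The first claim follows from $QV_j=(e^{r_jQ}-I)/r_j$. For the second, convexity gives
$$\mathcal E(u_j)\leqslant r_j^{-2}\int_0^{2r_j}t\,\mathcal E(e^{tQ}w)\,dt .$$
We multiply by $r_j$ and sum, using $\sum_{r_j\geqslant t/2}t/r_j\lesssim1$ and $\mathcal E(e^{tQ}w)=-\frac d{dt}\|e^{tQ}w\|^2$.

Let $f_j=(V_j-V_{j+1})w$. Then $\sum_j\|f_j\|^2\lesssim1$ by the square function inequality for ergodic averages [9]. Indeed, $f_j$ is the conditional expectation, given the initial state, of a difference of two time averages of the stationary weight process. At frequency $\theta$, this difference has a spectral multiplier of modulus $\lesssim\min(r_j|\theta|,1/(r_j|\theta|))$, and the squares of these bounds have a bounded sum.

Since $P$ contracts $L^2(\rho)$, the sequence $\Phi_r$ is subadditive. Expanding $r$ in base $4$ gives $\Phi_r\leqslant3\sum_{4^i\leqslant r}\Phi_{4^i}$. If $N$ is Poisson with mean $r_j$, then $r_jV_j=\mathbb E\sum_{i<N}P^i$ and $\mathbb P(N\geqslant4^i)\leqslant\min(1,r_j4^{-i})$. Consequently,
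$$|\delta^AV_jf|\lesssim2^{-j}\sqrt p\;\bar\phi_j\|f\|,\qquad \bar\phi_j=\sum_i2^{-|i-j|}\phi_i .$$
Now $u_i-u_{i+1}=(V_i+V_{i+1})f_i$, and $\delta^Au_i\to0$ because $u_i$ tends to a constant. Thus
$$2^j|\delta^Au_j|\lesssim\sqrt p\sum_{i\geqslant j}2^{j-i}\bar\phi_i\|f_i\| .$$
Apply Cauchy–Schwarz with $v_j=\sum_{i\geqslant j}2^{j-i}\|f_i\|^2$ and $(\tau^A_j)^2=\sum_{i\geqslant j}2^{j-i}\bar\phi_i^2$. Young's convolution inequality and Proposition 3.3 give the required bound on $\tau^A$. ∎

### 4.3 Classifying the states

For $n\leqslant L$, put $\gamma_{x,n}=2^jg_x(u_j)$. By (1) and Lemma 4.1,
$$\sum_x\rho_x\sum_n\gamma_{x,n}^2\lesssim1.\tag{5}$$
Call a state $x$ *active at $n$* if $\gamma_{x,n}\geqslant2^{-n}$ and $\rho_x\geqslant2^{-n}/M$.

We define disjoint sets $A_0,A_1,\dots$ successively, for $2^k\leqslant L$. Consider the states that are active at some $n<2^{k+1}$ and have not yet been assigned. If their total mass is at least $2^{-2^k}$, they form $A_k$; otherwise $A_k=\varnothing$. Write $p_k=\rho(A_k)$.

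**Lemma 4.2.** *If $A_k\ne\varnothing$, then $K(A_k)\lesssim2^k$.*

*Proof.* Take $A=A_k$. A state $x\in A$ that is active at $n$ satisfies $\nu_xg_x(u_j)\geqslant4^{-n}2^{-j}/(Mp_k)$. Lemma 3.1 with $f=u_j$ therefore gives
$$\sum_{x\in A\text{ active at }n}\nu_x\kappa_x\lesssim4^nM2^{-j}\leqslant8^n .$$
Summing over $n<2^{k+1}$ and using Jensen's inequality gives $\sum_x\nu_x\log\kappa_x\lesssim2^k$. Also $\log(e/p_k)\lesssim2^k$ by construction. ∎

Set $\alpha^k_n=2^j|\delta^{A_k}u_j|$ for $2^k\leqslant n\leqslant L$, and $\alpha^k_n=0$ otherwise. By (1), (5) and Cauchy–Schwarz,
$$\sum_k\|\alpha^k\|_2\leqslant\sum_k\Big(p_k\sum_{x\in A_k}\rho_x\sum_n\gamma_{x,n}^2\Big)^{1/2}\lesssim1 .$$
Lemmas 4.1 and 4.2 supply the other hypotheses of Lemma 2.2. Hence $\|\sum_k\alpha^k\|_*\lesssim1$.

Finally, fix $n\leqslant L$ and consider the states outside $\bigcup_{2^k\leqslant n}A_k$. Those active at $n$ have total mass at most $2^{-n/2}$. Those with $\rho_x<2^{-n}/M$ have total mass at most $2^{-n}$. All the others have $\gamma_{x,n}<2^{-n}$. By (1), (4) and (5),
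$$a_n\leqslant\sum_k\alpha^k_n+C2^{-n/4}.$$
Since $a_{L+1}=h(0)\leqslant1$ and singletons are admissible, we obtain $\|a\|_*\lesssim1$, as required.

## 5 Explicit synapses

### 5.1 Elementary operations

In the constructions we allow weights in $[-1,1]$, and reducible chains with a specified stationary law. A disjoint union then realizes any convex combination of memory curves. Replacing $P^\pm$ by $(1-\theta)I+\theta P^\pm$ slows a synapse down, turning $S(t)$ into $\theta S(\theta t)$.

These relaxations are harmless. Binary weights are recovered by doubling the states: after each event, draw a sign with mean $w(x)$, where $x$ is the new state. This leaves $S$ unchanged. After deleting states of zero mass, irreducibility is recovered by replacing $P^\pm$ with $(1-\varepsilon)P^\pm+\varepsilon\mathbf 1\rho$. The curve becomes $(1-\varepsilon)e^{-\varepsilon t}S((1-\varepsilon)t)$. If $S>0$, this exceeds $S/2$ on $[0,2^M]$ for small $\varepsilon$. All these operations preserve reversibility.

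### 5.2 Nested counters

**Proposition 5.1.** *Let $0=j_0<j_1<\dots<j_B$ be integers with gaps at least $2$, and let $x\in[0,1]^B$ satisfy $\|x\|_2\leqslant1$. There is a synapse with at most $2^{B+j_B}$ states such that $S\geqslant0$ and, for every $b$,*
$$S(t)\gtrsim x_b2^{-j_b}\qquad\text{for }\ \tfrac12\,4^{j_b}\leqslant t\leqslant4^{j_b+1}.$$

*Proof.* Put $D_b=2^{j_b}$ and $\ell_b=D_b/D_{b-1}\geqslant4$. A state is a list of integer digits $y_b$ with $|y_b|<\ell_b$. Each event is an input to the first digit. A digit adds the inputs it receives. On reaching $\pm\ell_b$, it resets to $0$ and immediately sends the input $\pm1$ to the next digit, if there is one. The weight is
$$w(y)=\sin\Big(\sum_bx_b\operatorname{sgn}y_b\Big).$$

*Stationary law.* Let $\rho_b$ be the product law on digits $b,\dots,B$ with marginals $(\ell_c-|y|)/\ell_c^2$. Let $\delta_b$ be half the difference of its images under the inputs $+1$ and $-1$ to digit $b$, with $\delta_{B+1}=0$. Write $e_y$ for a point mass. A one-step computation and downward induction show that $\rho_b$ is stationary under fair inputs, and that
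$$\delta_b=\ell_b^{-2}\Big(\sum_{y=1}^{\ell_b-1}(e_y-e_{-y})\otimes\rho_{b+1}+e_0\otimes\delta_{b+1}\Big).\tag{6}$$
Let $F_b(t)=(e_0^{\otimes(b-1)}\otimes\delta_b)e^{tQ}w$, so that $F_1=S$ and $F_{B+1}=0$.

*Symmetries.* Start with the digits below $b$ at zero. Digit $b$ then receives an input each time the running sum of the events has moved by $D_{b-1}$. These inputs are independent fair signs, independent of their arrival times, and the interarrival times have mean $D_{b-1}^2$. Since the running sum has variance $t$, the number $N(t)$ of arrivals satisfies $\mathbb EN(t)\leqslant t/D_{b-1}^2$.

For $c<b$, reverse the signs of the events between the last reset of digit $c$ (or time $0$) and its last input before $t$. This involution preserves probabilities and the inputs received by digit $b$. At time $t$, it changes only the sign of digit $c$. Thus, given their absolute values and the inputs to digit $b$, the nonzero lower digits have independent fair signs.

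*Recursion.* For $0<y<\ell_b$, start two copies with lower digits zero, digit $b$ equal to $y$ and $-y$, and the same upper digits drawn from $\rho_{b+1}$. Drive them by opposite events until the time $\sigma$ at which digit $b$ hits $0$ or resets.

At time $\sigma$ all digits up to $b$ vanish in both copies. In the first case the copies coincide, and in the second their upper digits have just received opposite inputs. Before $\sigma$, their weights differ by
$$2\sin\Big(\sum_{c\leqslant b}x_c\operatorname{sgn}y_c\Big)\cos\Big(\sum_{c>b}x_c\operatorname{sgn}y_c\Big).$$
Averaged over the signs of the other digits, this is at least $2\sin x_b\prod_{c\ne b}\cos x_c\geqslant x_b/2$.

A reset occurs with probability $y/\ell_b$, and $\ell_b^{-2}(1+2\sum_yy/\ell_b)=1/\ell_b$. So (6) gives
$$F_b(t)\geqslant\frac{x_b}{2\ell_b^2}\sum_y\mathbb P_y(\sigma>t)+\frac1{\ell_b}\,\mathbb E\big[F_{b+1}(t-T_b);\,T_b\leqslant t\big].\tag{7}$$
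Here the law of $T_b$ is a mixture of the point mass at $0$ and the laws of $\sigma$ conditioned on a reset. A simple walk from $y$, conditioned to hit $\ell_b$ before $0$, takes $(\ell_b^2-y^2)/3$ steps on average. Hence $\mathbb ET_b\leqslant D_b^2/3$.

The eigenfunction $\sin(\pi y/\ell_b)$ of the killed walk and Jensen's inequality give
$$\sum_y\mathbb P_y(\sigma>t)\geqslant\mathbb E\big[\cos(\pi/\ell_b)^{N(t)}\big]\sum_y\sin(\pi y/\ell_b)\geqslant\frac{\ell_b}2e^{-6t/D_b^2}.$$
By downward induction in (7), $F_b(t)\geqslant x_be^{-6t/D_b^2}/(4\ell_b)\geqslant0$. Iterating the second term of (7), with independent $T_c$, yields
$$S(t)\geqslant\frac{x_b}{4D_b}\,e^{-6t/D_b^2}\;\mathbb P(T_1+\dots+T_{b-1}\leqslant t).$$
The sum of the $T_c$ has mean at most $D_b^2/45$, so Markov's inequality concludes the proof. ∎

### 5.3 A chain with traps

**Proposition 5.2.** *Let $\ell\geqslant1$ and $m\geqslant0$ be integers. For $1\leqslant q\leqslant m$, let $t_q\geqslant2\ell^2$ and $\omega_q\geqslant0$, with $\sum\omega_q\leqslant1$. There is a reversible synapse with at most $2\ell+1+2m$ states such that, for all $t$ and $q$,*
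$$S(t)\gtrsim\frac{\omega_q\ell}{t_q}\,e^{-t/t_q}.$$
*For $m=0$, it satisfies $S(t)\gtrsim\ell^{-1}e^{-2t/\ell^2}$.*

*Proof.* The states are $-\ell,\dots,\ell$ and traps $(q,\pm)$. Put $\beta_q=\omega_q\ell/t_q$ and $\beta=\sum\beta_q\leqslant1/(2\ell)$. A positive event acts as follows:

- it moves $y<\ell$ to $y+1$;
- it moves $\ell$ to $(q,+)$ with probability $\beta_q$;
- it moves $(q,-)$ to $-\ell$ with probability $1/t_q$.

Otherwise it does nothing. Negative events act symmetrically. The weight is $\pm1$ according to the side, and $w(0)=0$.

Detailed balance holds with $\rho_y=c_0\geqslant1/(4\ell+1)$ and $\rho_{(q,\pm)}=c_0\omega_q\ell$. The only nonzero entries of $\delta$ are $\pm c_0(1-\beta)$ at $\pm\ell$ and $\pm c_0\beta_q$ at $(q,\pm)$. Let $\sigma$ be the hitting time of $0$. By symmetry, $e^{tQ}w(x)=\mathbb P_x(\sigma>t)$ on the positive side. Hence $S(t)\geqslant c_0\mathbb P_\ell(\sigma>t)$.

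From $\ell$, the chain enters $(q,+)$ before reaching $0$ or another trap with probability $\beta_q/(\beta+1/\ell)\gtrsim\ell\beta_q$. It stays there for an exponential time of mean $2t_q$. This gives the first bound. The second follows from the eigenfunction $\sin(\pi y/(2\ell+1))$. ∎

### 5.4 End of the proof of Theorem 2.1

Suppose that $\|a\|_*+M^{-1}\int h\leqslant1$, so that $h\leqslant1$. We must construct a synapse with $S\gtrsim h$. The two-state synapse that copies the last event has $S(t)=e^{-t}$. It covers any bounded range of ages, and in particular settles the case $M<20$. Assume now that $M\geqslant20$.

*Ages above $M^2$.* Use Proposition 5.2 with
$$m=\ell=\lfloor M/20\rfloor,\qquad t_q=2^{40q}M^2\ \ (q\geqslant0),\qquad\omega_q=2^{-41}t_qh(t_{q-1})/M .$$
Monotonicity of $h$ and $\int h\leqslant M$ give $\sum\omega_q\leqslant1$. This synapse has at most $M/4$ states, and $S\gtrsim h$ on $[M^2,t_m]$, where $t_m\geqslant2^M$.

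*Ages below $M^2$.* Take an optimal family $(x^J)$ for $\|a\|_*$, and put $c_J=\|x^J\|_2>0$. Group the sets $J$ by $k=\lfloor\log_2\min J\rfloor$. With the first three sums restricted to group $k$, define
$$\alpha^k=\sum_Jx^J,\qquad p_k=\sum_Jc_J,\qquad(\tau^k_n)^2=\frac1{p_k}\sum_{J\ni n}c_J,\qquad v_n=\sum_{\text{all }J}\frac{(x^J_n)^2}{c_J}.$$
Then $\alpha^k_n\leqslant\tau^k_n\sqrt{p_kv_n}$, $\tau^k_n\leqslant1$ and $\sum_n(\tau^k_n)^2\leqslant2^{k+1}$. So Lemma 2.2 gives $a\leqslant\sum_lz^l$.

Split each support $J_l$ into boundedly many sets, each with at most $1+2^{l-1}$ elements and gaps at least $2$. Let $d$ be a constant to be chosen, and discard the scales $j<d+2$, which the two-state synapse covers. For each nonzero piece $z$ of $z^l$, apply Proposition 5.1 to the scales $j-d$ with $x=z/\|z\|_2$, and slow the result down by $\theta=4^{-d}$. The total number of states is
$$\lesssim\sum_l2^{2^{l-1}}\,2^{L+1-2^l-d}\lesssim2^{-d}M,$$
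which is at most $M/8$ for a universal choice of $d$.

Mix these synapses with weights proportional to $\|z\|_2$. Since all their curves are nonnegative and $\sum\|z\|_2\lesssim1$, we get
$$S(t)\gtrsim2^{-j}a_n\geqslant h(t)\qquad\text{for }\ 4^j-1\leqslant t\leqslant4^{j+1}-1,\quad d+2\leqslant j\leqslant L .$$
Finally, mix this synapse equally with the trap synapse and the two-state synapse. The result has at most $M/2$ states and satisfies $S>0$ and $S\gtrsim h$. Section 5.1 turns it into an irreducible synapse with binary weights and at most $M$ states.

In the reversible case, we assume $\|a\|_1+M^{-1}\int h\leqslant1$ and replace the nested counters by trap-free chains from Proposition 5.2. For each $d\leqslant j\leqslant L$, take $\ell=2^{j-d}$ and a mixing weight proportional to $a_n$. The same state count and lower bound hold. ∎

## 6 Applications

### 6.1 Power laws

**Corollary 6.1.** *Let $2\leqslant T\leqslant2^M$ and $h(t)=(1+t)^{-\gamma}\mathbf 1_{t\leqslant T}$. Up to constants depending only on $\gamma$, the best amplitudes are as follows.*

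| Exponent | $\Lambda_M(h)$ | $\Lambda_M^{\rm rev}(h)$ |
|---|---|---|
| $0\leqslant\gamma<1/2$ | $\min(T^{\gamma-1/2},\,MT^{\gamma-1})$ | same |
| $\gamma=1/2$ | $\min((\log T)^{-1/2},\,MT^{-1/2})$ | $\min((\log T)^{-1},\,MT^{-1/2})$ |
| $1/2<\gamma<1$ | $\min(1,\,MT^{\gamma-1})$ | same |
| $\gamma=1$ | $1$ | same |

*Proof.* The nonzero $a_n$ equal $2^{j(1-2\gamma)}$. If $\gamma\ne1/2$, they form a geometric sequence, and both norms are comparable to the largest term. If $\gamma=1/2$, then $a$ is the indicator of a set of $m\asymp\log\min(T,M^2)$ indices. Cutting this set into successive blocks of sizes $1,2,4,\dots$, which are admissible, gives $\|a\|_*\asymp\sqrt m$, whereas $\|a\|_1=m$. It remains to add $M^{-1}\int h$. ∎

Thus the Benna–Fusi curve is attained, up to a constant factor, with a number of states of order $\sqrt{T/\log T}$, and no smaller order suffices. No reversible synapse attains it, whatever its size. The last line shows that a $1/t$ law can be sustained for a time exponential in $M$, with an amplitude independent of $M$.

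### 6.2 The classical constraints are not sufficient

The known constraints on an attainable target are, up to constants,
$$h(0)\leqslant1,\qquad\int h^2\leqslant1,\qquad\int h\leqslant M.\tag{8}$$

**Corollary 6.2.** *For $M\geqslant8$, the infimum of $\Lambda_M(h)$ over all targets satisfying (8) is of order $(\log\log M)^{-1/2}$.*

*Proof.* Conditions (8) imply $\|a\|_2\lesssim1$. The blocks $[2^k,2^{k+1})$ are admissible, so Cauchy–Schwarz gives $\|a\|_*\lesssim\sqrt{\log(L+1)}$.

Conversely, let $H=\sum_{n\leqslant L+1}1/n$. Set $h=c\,2^{-j}(nH)^{-1/2}$ on $[4^j-1,4^{j+1}-1)$ for $0\leqslant j\leqslant L$, and $h=0$ afterwards. This is a target, and it satisfies (8) for a small universal $c$. The vector $(n^{-1/2})$ has Euclidean norm at most $1$ on every admissible set. Hence $\|a\|_*\geqslant\sum_na_nn^{-1/2}=c\sqrt H$. ∎

## 7 Discussion and perspectives

Theorem 2.1 describes how memories of different ages compete for the same states. Under detailed balance, the amplitudes $a_n$ add linearly. Without it, they add in squares within any group of timescales that the synapse can store together, and a group whose longest timescale is $M^24^{-n}$ can have about $n$ members. Beyond age $M^2$, only the area matters.

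The result has three limitations. The constants are universal but far from optimal. Potentiation and depression are assumed equally likely, and the constructions rely on this balance. Finally, horizons beyond $2^M$ are not covered, since the number of traps then becomes a further restriction. A natural next question is how the attainable curves change when the balance of plasticity is known only approximately.

## Appendix A. Proof of Proposition 3.3

Here the chain is stationary and is not conditioned on $X_0\in A$. Fix $r=4^i$. Let $N^-$ and $N^+$ count the visits in $[-r,-1]$ and $[0,r-1]$, and let $W=Z_{N^-}$. Then $\Phi_r$ is the $L^2$ norm of $\mathbb E[W\mid X_0]$. Since $\mathbb EW^2=pr$, we have $\phi_i\leqslant1$.

**Step 1: the two counts are usually close.** Put
$$\varepsilon_i=\frac{\mathbb E|N^+-N^-|+\mathbb P(N^+\geqslant1)}{pr}.$$
We claim that $\sum_i\varepsilon_i^2\lesssim\log(e/p)$.

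For any window length $r$, the quantity $\psi(r)=\mathbb E[(N^+/r)\log(N^+/r)]$ lies in $[p\log p,0]$. The Pinsker and Cauchy–Schwarz inequalities give
$$\psi(r)-\psi(2r)\geqslant\mathbb E\frac{(N^+-N^-)^2}{4r(N^++N^-)}\geqslant\frac p8\Big(\frac{\mathbb E|N^+-N^-|}{pr}\Big)^2,$$
and the left side telescopes over powers of $2$. Also, decomposing at the last visit gives $\mathbb P(N^+\geqslant1)=p\,\mathbb E_\nu\min(\sigma,r)$. Since $\sum_i\min(\sigma4^{-i},1)\lesssim1+\log\sigma$ and $\mathbb E_\nu\log\sigma\leqslant\log(1/p)$, the claim follows.

**Step 2: short blocks of marks have small sums.** Let $H$ be the maximum of $|\text{sum}|/\text{length}^{1/4}$ over blocks of consecutive marks of visits in $[-r,-1]$, with $H=0$ if there are none. We claim that $\mathbb EH^4\lesssim pr$.

Number the visits forward from time $-r$, starting at $1$. Their marks are independent fair signs. Let $H_q$ be the same maximum over the dyadic subintervals of $[2^q,2^{q+1})$. Summing eighth moments gives $\mathbb EH_q^8\lesssim4^q$, hence $\mathbb EH_q^4\lesssim2^q$. Every block is a disjoint union of dyadic intervals, with at most two of each length. Therefore
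$$H^4\lesssim\sum_qH_q^4\,\mathbf 1\{N^-\geqslant2^q\}.$$
The event $\{N^-\geqslant2^q\}$ is determined before the $2^q$-th mark is drawn, so it is independent of $H_q$. Thus $\mathbb EH^4\lesssim\mathbb EN^-=pr$.

**Step 3: moving to a nearby visit.** Fix $0<\theta\leqslant1/2$. When $N^+\geqslant1$, let
$$s=\lceil(1-\theta)N^+\rceil,\qquad q=\lfloor\log_2N^+\rfloor,$$
and draw $U$ uniformly from $\{1,\dots,\lceil\theta N^+\rceil\}$, so that $U\leqslant s$. When $N^+=0$, put $s=q=0$ and $U=1$. Let $y$ be the state at the $U$-th visit before time $0$. Set
$$E=\{N^+\geqslant1,\ U\leqslant N^-\},\qquad I=\mathbf 1_E\,I_y(q).$$
We claim that $\mathbb E[N^+I]\leqslant pr\,\iota_i/\theta$, where $\iota_i$ does not depend on $\theta$ and $\sum_i\iota_i\lesssim K(A)$.

Let $c(b)$ count the visits in $[0,b-1]$, and let $N_b=c(b+r)-c(b)$. Summing over the time $-b$ of the chosen visit and shifting it to $0$ gives the first assertion, with
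$$\iota_i=\frac1r\,\mathbb E_\nu\sum_{b=1}^r\mathbf 1\{c(b)\leqslant N_b\}\,I_{X_0}(\lfloor\log_2N_b\rfloor).$$
Fix a trajectory and a value of $q$. Any contributing $b$ with $\lfloor\log_2N_b\rfloor=q$ satisfies $c(b)<m\leqslant c(b+r)$ for $m=2^q$ or $m=2^{q+1}$. If $b_m$ is the first time at which $c$ reaches $m$, then $b<b_m\leqslant2r$. So the coefficients of $I_{X_0}(q)$, summed over $i$, total at most
$$\sum_{m\in\{2^q,2^{q+1}\}}\ \sum_{4^i\geqslant b_m/2}b_m4^{-i}\lesssim1 .$$
Lemma 3.2 now gives $\sum_i\iota_i\lesssim K(A)$.

**Step 4: conclusion.** Let $\mathcal H$ be generated by $U$, the time of the chosen visit, and the trajectory from that time onward. Then $X_0$, $N^+$, $y$ and $E$ are $\mathcal H$-measurable. By the Markov property, given $\mathcal H$, the earlier marks have the law of the past marks under $\mathbb P_y$. Define
$$F=E\cap\{I<1\}\in\mathcal H,\qquad G=\{s\leqslant N^-\},\qquad W'=\mathbf 1_F(Z_s-Z_U),$$
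and split
$$W=W'-W'\mathbf 1_{G^c}+(W-W'\mathbf 1_G).$$

For the first term, the definition of $I_y(q)$ gives
$$\mathbb E\big(\mathbb E[W'\mid\mathcal H]^2\big)\leqslant\mathbb E[N^+I]\leqslant pr\,\iota_i/\theta .$$
For the second, we have $\mathbb E[W'^2\mid\mathcal H]\leqslant192N^+$, and $N^+-N^->\theta N^+$ on $G^c$. By conditional Cauchy–Schwarz,
$$\mathbb E\big(\mathbb E[W'\mathbf 1_{G^c}\mid\mathcal H]^2\big)\lesssim\mathbb E[N^+;G^c]\leqslant pr\,\varepsilon_i/\theta .$$

The third term is a sum of at most two blocks of marks from $[-r,-1]$. Their total length $\ell$ equals $U+N^--s$ on $F\cap G$, and $N^-$ otherwise. Since $G\cap\{N^+\geqslant1\}\subset E$,
$$\ell\leqslant|N^+-N^-|+\mathbf 1_{N^+\geqslant1}+N^+(2\theta+\mathbf 1_{G^c}+I).$$
By Step 2, the second moment of this term is at most
$$4\,\mathbb E\big[H^2\sqrt\ell\,\big]\lesssim pr\,\big(\theta+(\varepsilon_i+\iota_i)/\theta\big)^{1/2}.$$

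If $\varepsilon_i+\iota_i\leqslant1/4$, take $\theta=\sqrt{\varepsilon_i+\iota_i}$. The three estimates give $\phi_i^2\lesssim(\varepsilon_i+\iota_i)^{1/4}$. Together with $\phi_i\leqslant1$, this yields $\phi_i^{16}\lesssim\varepsilon_i^2+\iota_i$ in all cases. Summing over $i$ completes the proof. ∎
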